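\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Zeros of OPUC With Competing Exponential Decay]
{Zeros of OPUC With Competing Exponential Decay:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Simon's asymptotics for OPUC and their zeros, when
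$\alpha_n=\sum_{\ell=1}^L C_\ell b_\ell^n+O((b\Delta)^n)$ and $\abs{b_\ell}=b$,
from one finite geometric sum and one level curve. His clock theorem needs extra
hypotheses if $L\geq2$. We find the necessary and sufficient ones, and also prove
a version that needs none.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the location and spacing of the zeros of orthogonal polynomials on
the unit circle (OPUC), for which \cite{OPUC1} is a general reference. Given
Verblunsky coefficients $\alpha_n$ in the open unit disk $\bbD$, the monic
polynomials are generated from $\Phi_0=1$ by
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad
\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n,
\end{equation}
where $\Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}$. We write $\varphi_n$ for the
orthonormal polynomials and $D$ for the Szeg\H{o} function. Throughout,
\begin{equation}\label{hyp}
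\alpha_n=\sum_{\ell=1}^LC_\ell b_\ell^n+O((b\Delta)^n),
\end{equation}
with $0<\Delta<1$, nonzero $C_\ell$, and distinct $b_\ell$ of common modulus
$b\in(0,1)$. Put $\omega_\ell=\bar b_\ell/b$ and
\begin{equation}\label{pP}
p(z)=\prod_{\ell=1}^L(z-\bar b_\ell),\qquad
P_n(z)=\sum_{\ell=1}^L\bar C_\ell\,\omega_\ell^n\prod_{k\neq\ell}(z-\bar b_k).
\end{equation}

Simon \cite{S2} found the asymptotics of $\Phi_n$ under \eqref{hyp} and drew from
them the following picture of the zeros.
\begin{itemize}
\item[(a)] Those outside the critical circle $\abs z=b$ converge to the
Nevai--Totik points \cite{NT}, the zeros of $\ol{D(1/\bar z)}^{-1}$.
\item[(b)] At most $L-1$ stay inside it, and these follow the zeros of $P_n$.
\item[(c)] The others are spaced like the marks on a clock, with one mark missing
at each $\bar b_\ell$.
\end{itemize}

To make (c) precise, fill in the missing marks. For a small $\delta>0$, let
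$z_1,z_2,\dots$ be the zeros of $p\Phi_n$ in
\[
\bbA=\{z\mid b-\delta\leq\abs z\leq b+\delta\},
\]
counted with multiplicity and listed cyclically by increasing argument. Consider
these statements, each uniform in $j$ as $n\to\infty$:
\begin{itemize}
\item[(C1)] $\abs{z_j}=b+O(\log n/n)$.
\item[(C2)] $\abs{z_{j+1}}/\abs{z_j}=1+O(1/(n\log n))$ and\\
$\arg z_{j+1}-\arg z_j=2\pi/n+O(1/(n\log n))$.
\item[(C3)] The error in (C1) is $O(1/n)$ and those in (C2) are $O(1/n^2)$.
\end{itemize}
Let $S$ be the set of zeros of $\ol{D(1/\bar z)}^{-1}$ on the critical circle.
The clock theorem, \cite[Theorem~5.1]{S2}, asserts that (C1) and (C2) always hold,
and that (C3) holds if $S$ is empty. (It states the ratio estimate without the
added points, a form obtained from ours by taking two steps at each
$\bar b_\ell$.)

In this generality the assertion is false. For $\alpha_n=2^{-n-1}\cos n$, the
zeros in (b) accumulate at every point of $(-\frac12,\frac12)$, so (C1) fails for
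every $\delta$; see Example~\ref{ex}. We will prove the clock theorem in every
case in which it is true, and show that the cases are these:
\begin{itemize}
\item[(1)] (C1) holds if and only if every $b_\ell/b_1$ is a root of unity.
\item[(2)] Given (C1), (C2) holds if and only if no $P_n$ vanishes at a point
of $S$.
\item[(3)] Given (C1), (C3) holds if and only if $S$ is empty and no $P_n$
vanishes on the critical circle.
\end{itemize}
Under \eqref{hyp} alone, we prove that all but boundedly many zeros obey (C1),
that all but $O(\log n)$ consecutive pairs obey (C2), and that the gaps at the
$\bar b_\ell$ are as Simon describes. His asymptotic formulas, and (a) and (b),
need no extra hypotheses and are proved in full.

The method has two steps. Summing \eqref{rec} writes $p\Phi_n$ exactly as a sum of
two terms, in the whole disk at once. The zeros then lie on the set where the two
terms have equal modulus. Near the critical circle we follow this set as a curve,
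with the relative phase of the terms as parameter, and one integration gives all
the spacing estimates.

Section~\ref{s2} contains the two-term formula, and Section~\ref{s3} deduces (a)
and (b). Section~\ref{s4} proves the clock theorems. Section~\ref{s5}, on which
nothing else depends, proves the ``only if'' halves of (1)--(3).
Section~\ref{s6} compares the argument with earlier ones. Theorem numbers for
\cite{S2} refer to the preprint of November 2004; I have not compared it with the
journal version.

\section{Asymptotics in $\abs z\leq1$}\label{s2}

Set $r=b\max(b,\Delta)<b$. The letters $c$ and $C$, without subscripts, denote
positive constants independent of $n$ and $z$.

\begin{theorem}\label{T2}
Let \eqref{hyp} hold. Then $\Phi_n^*$ converges uniformly on $\ol\bbD$ to a
function $F$ with no zeros there, and for $n\geq1$,
\begin{equation}\label{main}
p\,\Phi_n=z^nA_n+b^nFP_n\qquad\text{on }\ol\bbD,
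\end{equation}
where the functions $A_n$ have the following properties.
\begin{itemize}
\item[(i)] $\abs{z^nA_n}\leq Cn\max(\abs z,r)^n$.
\item[(ii)] There is a function $A$, continuous on $r<\abs z\leq1$ and analytic in
the interior, with
\[
\abs{A_n-A}\leq C\,\frac{\abs{p(z)}}{\abs z-r}\Bigl(\frac r{\abs z}\Bigr)^n.
\]
\item[(iii)] $A(\bar b_\ell)\neq0$ for each $\ell$, and $A/p$ is the meromorphic
continuation of $\ol{F(1/\bar z)}$ from $\abs z\geq1$ to $\abs z>r$.
\end{itemize}
\end{theorem}

\begin{proof}
From \eqref{rec},
\[
\abs{\Phi_{n+1}^*}^2-\abs{\Phi_{n+1}}^2
=(1-\abs{\alpha_n}^2)(\abs{\Phi_n^*}^2-\abs{z\Phi_n}^2),
\]
so by induction $\abs{\Phi_n}\leq\abs{\Phi_n^*}$ on $\ol\bbD$. Hence
$\abs{\Phi_{n+1}^*-\Phi_n^*}\leq\abs{\alpha_n}\abs{\Phi_n^*}$ there. It follows
that $\abs{\Phi_n^*}$ lies between the positive numbers
$\prod_{j=0}^\infty(1\mp\abs{\alpha_j})$, and that $\Phi_n^*=F+O(b^n)$ with $F$
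zero-free. By \eqref{hyp},
\[
\bar\alpha_k\Phi_k^*=F\sum_{\ell=1}^L\bar C_\ell\bar b_\ell^k+R_k,
\qquad\abs{R_k}\leq Cr^k\text{ on }\ol\bbD.
\]
Insert this in $\Phi_n=z^n-\sum_{k<n}z^{n-1-k}\bar\alpha_k\Phi_k^*$ and sum the
geometric progressions:
\[
\Phi_n=z^n-F\sum_{\ell=1}^L\bar C_\ell\,\frac{z^n-\bar b_\ell^n}{z-\bar b_\ell}
-\sum_{k<n}z^{n-1-k}R_k.
\]
Multiplication by $p$ gives \eqref{main}, with
\begin{equation}\label{An}
A_n=p-FP_0-p\sum_{k<n}z^{-k-1}R_k.
\end{equation}
Let $A$ be the same expression with the sum taken over all $k\geq0$. The bound on
$R_k$ gives (i) and (ii), and
$A(\bar b_\ell)=-F(\bar b_\ell)\bar C_\ell\,p'(\bar b_\ell)\neq0$. On $\abs z=1$,
\eqref{main} shows that $A/p=\lim z^{-n}\Phi_n=\lim\ol{\Phi_n^*}=\ol F$. Morera's
theorem now gives (iii).
\end{proof}

To pass to the notation of \cite{S2}, we use Szeg\H{o}'s theorem
\cite[Theorem~2.4.1]{OPUC1}: if $\sum\abs{\alpha_n}^2<\infty$, then
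$\varphi_n^*\to D^{-1}$ in $\bbD$. Here $\varphi_n=\kappa_n\Phi_n$ with
$\kappa_n=\prod_{j<n}(1-\abs{\alpha_j}^2)^{-1/2}$. Thus $F=D(0)/D$ and
$\kappa_n=D(0)^{-1}+O(b^{2n})$. In particular, $S$ is the set of zeros of $A$ on
$\abs z=b$. Dividing \eqref{main} by $p$ and applying (i) and (ii), respectively,
we obtain Theorems~2.2 and~3.3 of \cite{S2}:

\begin{corollary}
Let \eqref{hyp} hold. Uniformly in $\abs z\leq b-\veps$,
\[
\varphi_n(z)=\frac1{D(z)}\sum_{\ell=1}^L
\frac{\bar C_\ell\bar b_\ell^n}{z-\bar b_\ell}
+O\bigl(n\max(b-\veps,\,b^2,\,b\Delta)^n\bigr).
\]
In $r<\abs z<1$,
\[
\Phi_n(z)=\frac{D(0)\,z^n}{\ol{D(1/\bar z)}}
+\frac{D(0)}{D(z)}\sum_{\ell=1}^L\frac{\bar C_\ell\bar b_\ell^n}{z-\bar b_\ell}
+s_n(z),
\]
where $s_n=z^n(A_n-A)/p$ is analytic and $\abs{s_n}\leq Cr^n/(\abs z-r)$.
\end{corollary}

\section{Zeros Away From $\abs z=b$}\label{s3}

The polynomials $P_n$ have degree at most $L-1$ and bounded coefficients, and
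$\abs{P_n(\bar b_\ell)}=\abs{C_\ell\,p'(\bar b_\ell)}$ is a positive constant. So
every subsequence has a further subsequence converging to a nonzero polynomial.
Let $W_n$ be the zero set of $P_n$. The quotient
$\abs{P_n(z)/P_n(\bar b_1)}$ is a product of at most $L-1$ factors
$\abs{z-w}/\abs{\bar b_1-w}$ with $w\in W_n$. For $\abs z\leq1$, each factor is at
least $\abs{z-w}/(\abs{z-w}+2)$. Therefore
\begin{equation}\label{Plow}
\abs{P_n(z)}\geq c\,\min\{1,\dist(z,W_n)\}^{L-1}\qquad(\abs z\leq1).
\end{equation}

\begin{theorem}\label{T3}
Let \eqref{hyp} hold.
\begin{itemize}
\item[(i)] Each zero of $A$ in $b<\abs z<1$ attracts as many zeros of $\Phi_n$ as
its multiplicity. All other zeros of $\Phi_n$ lie in $\abs z\leq b+O(\log n/n)$.
\item[(ii)] If $P_n\to P_\infty$ along a subsequence, then along it each zero of
$P_\infty$ in $\abs z<b$ attracts as many zeros of $\Phi_n$ as its multiplicity,
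and the zeros have no other limit points in $\abs z<b$.
\item[(iii)] For large $n$, $\Phi_n$ has at most $L-1$ zeros in
$\abs z<b-L\log n/n$.
\end{itemize}
\end{theorem}

{\it Remark.} Parts (iii) and (ii) contain Theorems~4.1 and~4.2 of \cite{S2}.

\begin{proof}
(i) The zeros of $\Phi_n$ lie in $\bbD$, since $\Phi_n^*\neq0$ on $\ol\bbD$. By
Theorem~\ref{T2}, $z^{-n}p\Phi_n\to A$ uniformly on $b+\veps\leq\abs z\leq1$, and
$A\neq0$ on $\abs z=1$. Hurwitz's theorem accounts for the zeros in this region.
Since $A$ is analytic across $\abs z=b$ and not identically zero, there are
$\veps$ and $k$ such that $\abs A\geq cn^{-k}$ on
$b+1/n\leq\abs z\leq b+\veps$. For large $n$, the same holds for $A_n$. By
\eqref{main}, a zero of $\Phi_n$ there has $\abs{z/b}^n\leq Cn^k$.

(ii) By Theorem~\ref{T2}(i), $b^{-n}p\Phi_n\to FP_\infty$ locally uniformly in
$\abs z<b$. Apply Hurwitz's theorem.

(iii) Choose $\rho$ with $0\leq\rho-(b-L\log n/n)\leq2L/n$ so that the circle
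$\abs z=\rho$ is at distance at least $1/n$ from $W_n$. On this circle,
$\abs{z^nA_n}\leq Cb^nn^{-L}$, while $\abs{b^nFP_n}\geq cb^nn^{1-L}$ by
\eqref{Plow}. By Rouch\'e's theorem, $p\Phi_n$ and $P_n$ have equally many zeros
in $\abs z<\rho$.
\end{proof}

\section{Zeros in the Critical Region}\label{s4}

Take $\delta$ so small that $\bbA$ lies in $r<\abs z<1$ and $A$ has no zeros in
$\bbA\setminus S$. Take $n$ large and define
\[
f=-\frac{z^nA_n}{b^nFP_n},\qquad
\Gamma=\{z\in\bbA\mid\abs{z^nA_n}=\abs{b^nFP_n}\},
\]
\[
\eta(z)=\min\{1,\dist(z,S\cup W_n)\}.
\]
By \eqref{main}, every zero of $p\Phi_n$ in $\bbA$ lies on $\Gamma$.

Let $q$ be the monic polynomial whose zeros are the points of $S$, with the
multiplicities they have in $A$. Then
\begin{equation}\label{fac}
f=-\Bigl(\frac zb\Bigr)^n\cdot\frac{A_n}A\cdot\frac A{qF}\cdot\frac q{P_n}.
\end{equation}
The third factor is a fixed function, analytic and zero-free on $\bbA$. Where
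$\eta\geq1/n$, we have $\abs A\geq cn^{-\deg q}$. So by Theorem~\ref{T2}(ii) and
Cauchy's estimate, $A_n/A-1$ and its derivative are exponentially small there.
Together with \eqref{Plow}, this shows that at points of $\bbA$ with
$\eta\geq1/n$,
\begin{align}
\log\abs f&=n\log(\abs z/b)+O(\log(2/\eta)),\label{E1}\\
zf'/f&=n+O(1/\eta).\label{E2}
\end{align}
Fix $K\geq8\pi$ so large that $\eta\geq K/n$ implies $\abs{zf'/f-n}\leq n/2$. By a
sector we mean the part of $\bbA$ in which $\arg z$ lies in a given interval.

\begin{lemma}\label{L}
Let $\Sigma$ be $\bbA$ or a closed sector, and suppose that $\eta\geq K/n$ on
$\Sigma\cap(\Gamma\cup\partial\bbA)$. Then $\Sigma\cap\Gamma$ is a smooth curve
meeting each ray of $\Sigma$ once. Along it, $\arg f$ increases with $\arg z$ at a
rate between $n/2$ and $3n/2$. The zeros $z_j$ of $p\Phi_n$ in $\Sigma$ are simple
and are the points of this curve at which $f=1$. In order of increasing argument,
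they obey
\begin{equation}\label{clock}
\abs{z_j}=b+O\Bigl(\frac{\log(2/\eta(z_j))}n\Bigr),\qquad
\log\frac{z_{j+1}}{z_j}=\frac{2\pi i}n+O\Bigl(\frac1{n^2\eta(z_j)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
On a ray of $\Sigma$, the continuous function $\abs{z^nA_n}-\abs{b^nFP_n}$ is
negative at the inner end and positive at the outer end, by \eqref{E1}. Wherever
it vanishes we are on $\Gamma$, so
\[
\frac{\partial\log\abs f}{\partial\log\abs z}=\Real\frac{zf'}f\geq\frac n2.
\]
Thus at each of its zeros it passes from negative to positive, and so it has
exactly one. By the implicit function theorem, these points form a smooth curve
parametrized by $\arg z$.

On the curve, write $f=e^{i\psi}$. Differentiating gives
\begin{equation}\label{ode}
\frac{dz}z=\frac{i\,d\psi}{zf'/f}.
\end{equation}
Since $\abs{zf'/f-n}\leq n/2$, the real part of $f/(zf')$ lies between $2/(3n)$
and $2/n$. So the imaginary part of \eqref{ode} gives the stated rate. As
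$p\Phi_n=b^nFP_n(1-f)$ and $f'\neq0$, the zeros are simple and occur exactly where
$\psi\in2\pi\bbZ$.

The first estimate in \eqref{clock} is \eqref{E1} with $f=1$. By \eqref{ode}, the
arc from $z_j$ to $z_{j+1}$ has length at most $4\pi/n\leq\eta(z_j)/2$, so
$\eta\geq\eta(z_j)/2$ on it. Integrating \eqref{ode} over this arc and using
\eqref{E2},
\[
\log\frac{z_{j+1}}{z_j}=\int_0^{2\pi}\frac{i\,d\psi}{n+O(1/\eta(z_j))},
\]
which is the second estimate.
\end{proof}

Here is the clock theorem, with the hypotheses it needs.

\begin{theorem}\label{T4}
Let \eqref{hyp} hold, and let every $b_\ell/b_1$ be a root of unity. For all
sufficiently small $\delta$:
\begin{itemize}
\item[(1)] {\rm(C1)} holds.
\item[(2)] If no $P_n$ vanishes at a point of $S$, then {\rm(C2)} holds.
\item[(3)] If $S$ is empty and no $P_n$ vanishes on $\abs z=b$, then {\rm(C3)}
holds.
\end{itemize}
\end{theorem}

{\it Remarks.} 1. For $L=1$, the $P_n$ are nonzero constants and the conditions on
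them are automatic. So we recover \cite[Theorem~4.3]{S1}.

\smallskip
2. For arbitrary $b_\ell$, the proof below works along any set of $n$ for which
$W_n$ keeps a fixed distance from the critical circle.

\begin{proof}
Up to unimodular factors, $P_n$ is periodic in $n$. So $\bigcup_nW_n$ is finite,
and for small $\delta$ it meets $\bbA$ only on the critical circle. In
particular, $\eta\geq c$ on $\partial\bbA$.

(1) If $\eta(z_j)\geq1/n$, use \eqref{E1} with $f=1$. Otherwise $z_j$ is within
$1/n$ of the critical circle.

(2) Suppose $z\in\bbA$ and $\eta(z)<b\log n/(4n)$. Then $z$ is within that
distance of a point of $S\cup W_n$ on the critical circle, so
$n^{-1/2}\leq\abs{z/b}^n\leq n^{1/2}$. By hypothesis, exactly one of $A$ and $P_n$
vanishes at that point. Hence one of $\abs{A_n(z)}$ and $\abs{P_n(z)}$ is
$O(\log n/n)$ and the other is at least $c$. It follows that $z\notin\Gamma$.
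Thus $\eta\geq b\log n/(4n)$ on $\Gamma$, and Lemma~\ref{L} applies with
$\Sigma=\bbA$. The real and imaginary parts of the second estimate in
\eqref{clock} are (C2).

(3) Now $\eta\geq c$ on all of $\bbA$, and \eqref{clock} is (C3).
\end{proof}

The same lemma shows what remains true in general.

\begin{theorem}\label{T5}
Let \eqref{hyp} hold and let $n$ be large.
\begin{itemize}
\item[(i)] One can delete from $\bbA$ boundedly many sectors of opening $O(1/n)$
so that the remaining sectors contain all but boundedly many zeros of $\Phi_n$,
and in each of them the zeros of $p\Phi_n$ are simple and obey \eqref{clock}.
\item[(ii)] The estimate {\rm(C1)} holds for all but $O(1)$ values of $j$, and
{\rm(C2)} holds for all but $O(\log n)$ values of $j$.
\item[(iii)] The two zeros of $\Phi_n$ closest to $\bar b_\ell$ are
$\bar b_\ell e^{\pm2\pi i/n}+O(1/n^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
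(i) Delete open sectors of opening $C/n$ centered on the positive real axis and on
the rays from $0$ through the nonzero points of $S\cup W_n$. If $C$ is large, then
$\eta\geq K/n$ on each remaining sector $\Sigma$, and Lemma~\ref{L} applies.

To count the zeros, let $\theta$ be the opening of $\Sigma$, and follow the
argument of each factor in \eqref{fac} along $\Sigma\cap\Gamma$. That of $z^n$
increases by $n\theta$. Those of the next two factors change by $O(1)$, since
their logarithmic derivatives are bounded on the simply connected set $\Sigma$.
That of each linear factor of $q$ or $P_n$ changes by at most $2\pi$, since
$\Sigma$ misses a half-line issuing from its root. So $\Sigma$ contains
$n\theta/2\pi+O(1)$ zeros. The openings add up to $2\pi-O(1/n)$, so we have found
$n-O(1)$ of the $n+L$ zeros of $p\Phi_n$.

(ii) The first claim follows from (i). Within a remaining sector, the arguments of
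the zeros are at least $4\pi/(3n)$ apart. So only $O(\log n)$ zeros have
$\eta(z_j)<\log n/n$, and the second claim follows from \eqref{clock}.

(iii) We know that $\bar b_\ell\notin S$, that $\abs{P_n(\bar b_\ell)}$ is a
positive constant, and that $P_n'$ is uniformly bounded on $\bbD$. So $\eta\geq c$
on a fixed neighborhood of $\bar b_\ell$. After decreasing $\delta$, this
neighborhood contains a fixed sector centered at $\bar b_\ell$. Apply
Lemma~\ref{L} to that sector, in which $\bar b_\ell$ is one of the $z_j$.
\end{proof}

\section{Failure of the Clock}\label{s5}

We begin with the counterexample mentioned in Section~\ref{s1}.

\begin{example}\label{ex}
Let $\alpha_n=\frac12b^n\cos(n\gamma+\phi)$ with $0<\gamma<\pi$. Then $L=2$, the
$b_\ell$ are $be^{\pm i\gamma}$, and
\[
P_n(z)=\tfrac12\bigl[z\cos(n\gamma+\phi)-b\cos((n-1)\gamma+\phi)\bigr].
\]
Its zero is $b\,[\cos\gamma+\sin\gamma\tan(n\gamma+\phi)]$. If $\gamma/\pi$ is
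irrational, these points are dense in $\bbR$. By Theorem~\ref{T3}(ii), every point
of $(-b,b)$ is then a limit point of zeros of the $\Phi_n$, so (C1) fails for
every $\delta$. If instead $\gamma=\pi/2$ and $\phi=\pi/4$, then $b_2/b_1=-1$ and
the zero is $\pm b$. In this case (C1) holds, but (C3) fails by the next theorem.
\qed
\end{example}

\begin{theorem}\label{T6}
Let \eqref{hyp} hold. If {\rm(C1)} holds for some $\delta$, then every
$b_\ell/b_1$ is a root of unity. When that is so, the conditions in parts
{\rm(2)} and {\rm(3)} of Theorem~\ref{T4} are necessary for {\rm(C2)} and
{\rm(C3)}, respectively.
\end{theorem}

\begin{proof}
Let $G$ be the closure of $\{(\omega_1^n,\dots,\omega_L^n)\mid n\geq0\}$ in the
$L$-torus. We use the standard facts that $G$ is a group, that each of its points
is a limit along a sequence $n\to\infty$, and that its identity component is a
torus of finite index. For $g\in G$, define $P_g$ by putting $g_\ell$ in place of
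$\omega_\ell^n$ in \eqref{pP}. If (C1) holds, then by Theorem~\ref{T3}(ii) no
$P_g$ vanishes on the connected set
\[
\Omega=\{z\mid b-\delta<\abs z<b\}\cup\{\bar b_1,\dots,\bar b_L\}.
\]

Suppose $b_\ell/b_1$ is not a root of unity. Then the character $g_\ell/g_1$ takes
infinitely many values on $G$, so it is nontrivial on the identity component.
Hence $G$ contains a loop $g(s)=(e^{im_1s},\dots,e^{im_Ls})$, $0\leq s\leq2\pi$,
with integers $m_\ell\neq m_1$. The winding number of $s\mapsto P_{g(s)}(z)$ about
$0$ is continuous in $z\in\Omega$, and therefore constant. But it equals $m_1$ at
$\bar b_1$ and $m_\ell$ at $\bar b_\ell$. This contradiction proves the first
assertion.

Now let all the ratios be roots of unity, and suppose $AP_m$ vanishes at a point
$a$ with $\abs a=b$. Let $k\geq0$ be the smaller of the orders of vanishing of $A$
and $P_m$ at $a$. For infinitely many $n$, $P_n$ is a unimodular multiple of
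$P_m$. By \eqref{main} and Taylor's formula, along a subsequence of these $n$,
\[
n^kb^{-n}(p\Phi_n)(ae^{\zeta/n})\to h(\zeta)=\zeta^k(c_1e^\zeta+c_2)
\]
locally uniformly in $\zeta\in\bbC$. Here $c_1\neq0$ exactly when $A$ has order
$k$, and $c_2\neq0$ exactly when $P_m$ has order $k$. In particular,
$h\not\equiv0$.

If both $A$ and $P_m$ vanish at $a$, then $h(0)=0$, so some $z_j$ equals
$ae^{o(1)/n}$. If (C2) held, $z_{j+1}$ would equal $ae^{(2\pi i+o(1))/n}$, which
forces $h(2\pi i)=0$, that is, $c_1+c_2=0$. Then $h$ has a multiple zero at $0$,
so two of the $z_j$ equal $ae^{o(1)/n}$, contrary to (C2). Thus (C2) fails, and
with it (C3). Since $a$ is not one of the $\bar b_\ell$, it makes no difference
here whether those points are included in the ratio estimate.

If only one of $A$ and $P_m$ vanishes at $a$, then $k=0$ and $c_1c_2=0$, so $h$
has no zeros. But (C3) would place a zero of $p\Phi_n$ within $O(1/n)$ of $a$. So
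(C3) fails.
\end{proof}

\section{Connection to Earlier Results}\label{s6}

Several ingredients above are Simon's \cite{S2}: reading \eqref{rec} as a
first-order equation with source $\bar\alpha_n\Phi_n^*$, splitting off the
remainder $R_k$, the polynomials $P_n$ with the Hurwitz argument for the inner
zeros, and the addition of the points $\bar b_\ell$ to the clock. The convergence
estimate for $\Phi_n^*$ and the outer zeros go back to Nevai and Totik \cite{NT}.
The inner zeros were studied by Barrios, L\'opez, and Saff \cite{BLS} under
hypotheses on the ratios $\alpha_{n+1}/\alpha_n$. Simon also has results under
such hypotheses, which we have not revisited.

The savings come from two places. First, \cite{S2} treats the inner disk and the
annulus by separate arguments, after a series of a priori bounds. Keeping the sum
finite makes \eqref{main} valid in both regions, with one a priori bound. Second,
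\cite{S2} refers the clock theorem to the analysis of $L=1$ in \cite{S1}, which
occupies several sections of that paper. Here the error term is part of $A_n$, so
the equation $f=1$ is exact and no zero has to be approximated and then corrected.
The points of $S$ require only the observation that $\Gamma$ avoids them. The
reason the result for $L=1$ does not carry over unchanged is visible in
\eqref{main}: for $L=1$, the second term has no zeros.

Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS} (see also \cite{MF})
obtained two-term asymptotics, and clock spacing for the bulk of the zeros, by
Riemann--Hilbert steepest descent. They start from the weight and allow $D^{-1}$
to have multiple poles, which we do not. Following work of Szabados \cite{Sza} on
polynomial weights, they also showed that the inner zeros can accumulate on a
curve or a region. So the phenomenon in Example~\ref{ex} is known, although I have
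not seen its consequence for the clock theorem recorded, nor the criteria of
Theorems~\ref{T4} and~\ref{T6}.

Finally, looking for the zeros of a sum along the curve where two terms balance is
a classical device for exponential sums; see Langer \cite{La}. The winding number
in Section~\ref{s5} is an elementary case of the mean motion studied by Jessen and
Tornehave \cite{JT}.

\begin{thebibliography}{10}

\bibitem{BLS} D.~Barrios Rolan\'ia, G.~L\'opez Lagomasino, and E.~B.~Saff,
\emph{Asymptotics of orthogonal polynomials inside the unit circle and
Szeg\H{o}--Pad\'e approximants}, J. Comput. Appl. Math. \textbf{133} (2001),
171--181.

\bibitem{JT} B.~Jessen and H.~Tornehave, \emph{Mean motions and zeros of almost
periodic functions}, Acta Math. \textbf{77} (1945), 137--279.

\bibitem{La} R.~E.~Langer, \emph{On the zeros of exponential sums and integrals},
Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.

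\bibitem{MF} A.~Mart\'inez-Finkelshtein, \emph{Szeg\H{o} polynomials: a view from
the Riemann--Hilbert window}, Electron. Trans. Numer. Anal. \textbf{25} (2006),
369--392; arXiv:math/0508117.

\bibitem{MMS} A.~Mart\'inez-Finkelshtein, K.~T.-R.~McLaughlin, and E.~B.~Saff,
\emph{Szeg\H{o} orthogonal polynomials with respect to an analytic weight:
canonical representation and strong asymptotics}, Constr. Approx. \textbf{24}
(2006), 319--363; arXiv:math/0502300.

\bibitem{NT} P.~Nevai and V.~Totik, \emph{Orthogonal polynomials and their zeros},
Acta Sci. Math. (Szeged) \textbf{53} (1989), 99--104.

\bibitem{OPUC1} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part~1:
Classical Theory}, American Mathematical Society, Providence, RI, 2005.

\bibitem{S1} B.~Simon, \emph{Fine structure of the zeros of orthogonal
polynomials, I. A tale of two pictures}, Electron. Trans. Numer. Anal.
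\textbf{25} (2006), 328--368; arXiv:math/0411391.

\bibitem{S2} B.~Simon, \emph{Fine structure of the zeros of orthogonal
polynomials, II. OPUC with competing exponential decay}, J. Approx. Theory
\textbf{135} (2005), 125--139; arXiv:math/0411392.

\bibitem{Sza} J.~Szabados, \emph{On some problems connected with polynomials
orthogonal on the complex unit circle}, Acta Math. Acad. Sci. Hungar. \textbf{33}
(1979), 197--210.

\end{thebibliography}

\end{document}
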